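\documentclass[a4paper,12pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tD}{\widetilde D}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Topological rigidity of generic irregular singularities on complex curves}
\author{Claude}
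\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $z^{k+1}dy/dz=A(z)y$ be a linear system of size $n\ge2$ with an irregular singularity at $z=0$. The graphs of its solutions define a singular foliation of $(\C^{1+n},0)$. We prove that two generic systems whose foliations are homeomorphic are holomorphically equivalent, up to complex conjugation. The homeomorphism is not assumed to be fibred, linear in $y$, or close to the identity. Thus the determinant polynomials, the formal exponents and the Stokes matrices of a generic system are topological invariants.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 MSC.} Primary 34M35, 34M40; Secondary 32S65, 37F75.}
\footnotetext{\textit{Keywords and phrases:} irregular singularities, Stokes phenomenon, tempered solutions, holomorphic foliations, topological rigidity, webs.}}

\tableofcontents

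\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

It is an old problem to decide how much of a complex linear differential equation can be read from the topology of its solutions.

Consider a system of size $n$ and Poincar\'e rank $k\ge1$,
$$ z^{k+1}\frac{dy}{dz}=A(z)\,y\ , $$
where $A(0)$ has distinct eigenvalues. Its formal invariants are $n$ determinant polynomials $\phi_j\in z^{-1}\C[z^{-1}]$ and $n$ exponents $\lambda_j\in\C$. They say that, on small sectors, there are solutions behaving like $z^{\lambda_j}\exp(\phi_j)$. The Stokes matrices compare the solutions on neighbouring sectors and complete the analytic classification.

These invariants have been encoded in several objects of a topological nature. P.~Deligne filtered the local system of solutions by growth, using the determinant polynomials as labels (see \cite{DMR}, \cite{Boa}). M.~Kashiwara and P.~Schapira considered the tempered solutions, which form a sheaf on the subanalytic site \cite{KS}. In \cite{Mo}, G.~Morando asked for a topological description of the determinant polynomials themselves. He showed that the subanalytic sets on which $\exp(\phi)$ is tempered determine $\phi$ up to a positive factor. He deduced that, after a twist, tempered solutions are fully faithful on good models of bounded slope. A.~D'Agnolo and M.~Kashiwara \cite{DK} then added a real variable and obtained a Riemann--Hilbert correspondence for all holonomic $\mathcal D$-modules. Each of these constructions uses the linear structure of the space of solutions, and each measures growth with respect to $z$.

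The phase portrait of the system, taken up to homeomorphism, retains neither. It is the foliation of $(\C^{1+n},0)$ defined by the vector field $z^{k+1}\partial_z+A(z)y\cdot\partial_y$. For generic vector fields with invertible linear part, the topological classification is classical. They are structurally stable in the Poincar\'e domain, by J.~Guckenheimer \cite{Gu}. In the Siegel domain the invariants are given by the inverse eigenvalues up to a real linear map, by C.~Camacho, N.~Kuiper and J.~Palis \cite{CKP}, N.~Ladis \cite{La}, Yu.~Ilyashenko and, for nonlinear fields, M.~Chaperon \cite{Ch}. In both cases the topological class is larger than the analytic one. An irregular singularity has a zero eigenvalue, that is, it is a saddle-node. Saddle-nodes in the plane were studied from this point of view by P.~Elizarov \cite{El}, and the topological invariance of the class of saddle-nodes is considered in \cite{CRS}. We know of no earlier topological classification of irregular systems of size $n\ge2$.

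In this paper we show that, for generic systems, the topology of the phase portrait determines everything. We prove ({\bf Theorem \ref{main}}) that
\begin{quote}
\emph{two generic irregular systems of size $n\ge2$ have homeomorphic phase portraits if and only if, up to complex conjugation, one is obtained from the other by a holomorphic change of variable and a holomorphic gauge transformation.}
\end{quote}
The genericity conditions are explicit (Definition \ref{generic}). Almost every polynomial system of degree at least $k$ satisfies them ({\bf Proposition \ref{abundant}}). The rigidity is caused by the Stokes phenomenon: for constant diagonal systems with $k=1$, even the ratios of the eigenvalues of $A(0)$ fail to be topological invariants (Remark \ref{flexible}).

Topological rigidity of holomorphic foliations is usually derived from a large holonomy group (see \cite{IY}). Here the holonomy of each separatrix is cyclic, and the mechanism is different. An equivalence induces a germ of homeomorphism $h$ between the spaces of solutions. The graph of a very small solution leaves a neighbourhood of the singular point very close to the fibre $z=0$, where the equivalence is still continuous. Along a direction where two exponentials exchange dominance, this forces $h$ to preserve, asymptotically at $0$, a logarithmic foliation of codimension one. Because of the Stokes phenomenon, one meets a new foliation after each turn around $z=0$. These foliations form a rigid web, and it follows that $h$ has a complex linear differential at $0$ ({\bf Theorem \ref{differential}}). This differential preserves tempered solutions, and we show that it comes from a gauge transformation.

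Three ingredients are borrowed. Counting the turns of a leaf around the axes is the basic device of \cite{CKP}. The regularity of homeomorphisms between webs is due to J.-P.~Dufour (see \cite{DJ}) and, for complex webs, to I.~Nakai \cite{Na}. Testing solutions on thin sets where an exponential and its inverse are both tempered comes from \cite{Mo}.

Our theorem assumes that both systems are generic. It would be interesting to assume this of only one of them, and to treat leading matrices with multiple eigenvalues.

The paper has three sections.

{\bf Section 1} fixes the notations, recalls the sectorial solutions of a system and introduces generic systems.

In {\bf Section 2} we follow the leaves of small solutions near the fibre $z=0$. We prove that a topological equivalence preserves tempered solutions, and we obtain the asymptotic equation satisfied by $h$.

In {\bf Section 3} we prove that $h$ is differentiable at $0$. We then recover the formal invariants and, finally, the analytic class.

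\section{Notations and review}

This section collects what we need about:
\begin{enumerate}
\item the sectorial solutions of an irregular system,
\item generic systems,
\item phase portraits and webs.
\end{enumerate}

\subsection{Linear systems and sectorial solutions}

For this subsection we refer to \cite{BJL}, \cite{Si} and \cite[\S20]{IY}.

Let $n\ge2$, $k\ge1$, and let $A$ be a holomorphic $n\times n$ matrix on a disc $D$ centred at $0$. By \emph{the system $A$} we mean $z^{k+1}dy/dz=A(z)y$. We always make the following assumption on the eigenvalues $\alpha_1,\dots,\alpha_n$ of $A(0)$.
\begin{itemize}
\item[(G1)] The points $0,\alpha_1,\dots,\alpha_n$ are distinct, and no two of the segments joining them are parallel.
\end{itemize}
In particular $\alpha_i/\alpha_j\notin\R$ for $i\ne j$. We take coordinates in which $A(0)=\diag(\alpha_j)$ and use the maximum norm on $\C^n$.

Let $\tD$ be the universal covering of $D\setminus\{0\}$, on which $\arg z$ is a real function. Let $V$ be the space of solutions on $\tD$, with a Hermitian norm. The monodromy $T\in GL(V)$ is given by $(Tc)(z)=c(e^{2\pi\ii}z)$. Set
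$$ t:=-\frac1{kz^k}\ ,\qquad a_j(\theta):=-\re\big(\alpha_je^{-\ii k\theta}\big)\ , $$
so that $\re(\alpha_jt)=|t|\,a_j(\arg z)$.

There is a unique formal fundamental solution $\widehat F\diag(e^{\psi_j})$ with $\widehat F\in GL_n(\C[[z]])$, $\widehat F(0)=\mathrm{Id}$ and $\psi_j=\phi_j+\lambda_j\log z$. Here $\phi_j\in z^{-1}\C[z^{-1}]$ has leading term $\alpha_jt$. Thus $\psi_j=(\alpha_j+o(1))t$ when $z\to0$ with bounded argument. Since $d\psi_j/dt\to\alpha_j$, we also have
\begin{equation}\label{incr}
\psi_j(z_1)-\psi_j(z_2)=(\alpha_j+o(1))\big(t(z_1)-t(z_2)\big)
\end{equation}
when $z_1,z_2\to0$ in a fixed sector of amplitude less than $2\pi/k$.

\begin{df}
A zero of $a_j$ is a \emph{critical direction of index $j$}. A zero of some $a_i-a_j$, $i\neq j$, is a \emph{Stokes direction}. A closed interval of length $\pi/k$ is \emph{admissible} if its ends are not Stokes directions. A \emph{growth interval of index $j$} is the closure of a connected component of $\{a_j>0\}\subset\R$.
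\end{df}

By (G1), a critical direction has only one index and is never a Stokes direction. Hence growth intervals are admissible.

\begin{thm}[See \cite{BJL}]\label{sectorial}
Let $I$ be admissible. There is a unique fundamental solution $F_I\diag(e^{\psi_j})$ such that $F_I$ is asymptotic to $\widehat F$ on $\{\arg z\in I^+\}$, for some closed interval $I^+$ containing $I$ in its interior.
\end{thm}

We take $I^+$ of length less than $3\pi/(2k)$, with no critical direction in $I^+\setminus I$, and with $(I+2\pi)^+=I^++2\pi$. The columns of the above solution form a basis $(e_{l,I})_l$ of $V$. Let $(\ell_{l,I})_l$ be the dual basis. For $c\in V$,
\begin{equation}\label{coord}
c(z)=F_I(z)\big(w_{l,I}(z,c)\big)_{l}\ ,\qquad\text{where }\ w_{l,I}(z,c):=\ell_{l,I}(c)\,e^{\psi_l(z)}\ .
\end{equation}
We drop the index $I$ when it is clear. If $\theta$ is interior to two admissible intervals $I$ and $J$, comparison of growth near $\theta$ gives
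\begin{equation}\label{transition}
e_{l,J}-e_{l,I}\in\mathrm{span}\{e_{m,I};\ a_m(\theta)<a_l(\theta)\}\ .
\end{equation}

For $\theta\in I$, set
$$ W_\theta:=\mathrm{span}\{e_{l,I};\ a_l(\theta)\le0\}\ . $$
This is the space of solutions bounded by $e^{o(|t|)}$ on the ray $\arg z=\theta$, so it does not depend on $I$. If $\theta$ is not critical, $W_\theta$ consists of the solutions which are tempered on small sectors around $\theta$. If $\theta$ is critical of index $j$, it consists of those which are tempered on the thin sets of \cite[\S2.1]{Mo}, concentrated along $\theta$, where $\exp(\phi_j)$ and $\exp(-\phi_j)$ are both tempered.

\subsection{Generic systems}

\begin{df}\label{generic}
A system is \emph{generic} if it satisfies \emph{(G1)} and the two conditions below.
\begin{itemize}
\item[\rm(G2)] The $n$ eigenvalues $\mu_1,\dots,\mu_n$ of $T$ have distinct moduli.
\item[\rm(G3)] Let $f_1,\dots,f_n$ be corresponding eigenvectors. For every growth interval $I$, of index $j$ say, all the numbers $\ell_{l,I}(f_a)$ are nonzero, and for all $i\ne j$ and all $a,b$,
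$$ \alpha_i\,\ell_{j,I}(f_a)\,\ell_{i,I}(f_b)\ne\alpha_j\,\ell_{i,I}(f_a)\,\ell_{j,I}(f_b)\ . $$
\end{itemize}
\end{df}

Since $\ell_{l,I+2\pi}$ is proportional to $\ell_{l,I}\circ T$, only finitely many intervals matter in (G3). Genericity is preserved by holomorphic changes of the variable $z$, by holomorphic gauge transformations and by complex conjugation. The next proposition justifies the terminology and is not used later.

\begin{prop}\label{abundant}
Fix $d\ge k$ and a matrix $A_0$ satisfying \emph{(G1)}. In the affine space of polynomial matrices of degree at most $d$ with $A(0)=A_0$, the generic systems form an open set whose complement has measure zero.
\end{prop}

\begin{proof}
It suffices to treat (G2) together with (G3) for one interval $I$. The matrix of $T$ in the basis $(e_{l,I})$ depends holomorphically on $A$ (see \cite{Si2}), so the conditions are open. Suppose that they hold at one point. Outside an analytic hypersurface, the $\mu_a$ and the lines $\C f_a$ are holomorphic on a connected finite covering. There each condition fails only on a proper real analytic subset, and the result follows.

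It remains to find one point. The matrix of $T$ is the product of $\diag(e^{2\pi\ii\lambda_j})$ and of $2k$ Stokes matrices. For a suitable order of the indices, these are unipotent and alternately upper and lower triangular. By the Birkhoff--Sibuya theorem \cite{Si}, the $\psi_j$ and the Stokes matrices can be prescribed arbitrarily. Hence the matrix of $T$ can be any element of a dense open subset of $GL_n(\C)$, and some germ with $A(0)=A_0$ satisfies our conditions.

This germ is irreducible. Indeed, by the uniqueness in Theorem \ref{sectorial}, the solutions of a nonzero subconnection are spanned by some of the $e_{l,I}$. They also include some $f_a$, so they fill $V$. By Bolibruch's theorem \cite{Bol}, an irreducible germ is holomorphically gauge equivalent to a polynomial system of degree at most $k$.
\end{proof}

Let $I$ be a growth interval of index $j$ and let $i\ne j$. We attach to $(I,i)$ the closed logarithmic forms on $V$
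\begin{equation}\label{omega}
\omega:=\frac1{\alpha_j}\frac{d\ell_{j,I}}{\ell_{j,I}}-\frac1{\alpha_i}\frac{d\ell_{i,I}}{\ell_{i,I}}\ ,\qquad \omega_m:=(T^m)^*\omega\quad(m\ge0)\ .
\end{equation}
They are invariant under homotheties.

\begin{lem}\label{position}
Let $A$ be generic and $x,v\in V\setminus\{0\}$. For all large $m$, the form $\omega_m$ is holomorphic at $x$ and $\omega_m(x)\cdot v\ne0$.

Let $\omega'_m$ be forms of the same kind for a second generic system of size $n$, and let $x'\ne0$ be a solution of that system. There are $n+1$ integers $m$ such that the $\omega_m(x)$ are defined and any $n$ of them are independent, and the same holds for the $\omega'_m(x')$.
\end{lem}

\begin{proof}
By (G2), $T^mv$ and $T^mx$ are asymptotic to multiples of eigenvectors $f_a$ and $f_b$. Up to a nonzero factor depending on $m$, the number $\omega_m(x)\cdot v$ tends to
$$ \frac{\ell_j(f_a)}{\alpha_j\ell_j(f_b)}-\frac{\ell_i(f_a)}{\alpha_i\ell_i(f_b)}\ , $$
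which is nonzero by (G3). So $\omega_m(x)$ lies outside any given hyperplane of $V^*$ for large $m$, and likewise for $\omega'_m(x')$. The $n+1$ integers can therefore be chosen one after the other.
\end{proof}

\subsection{Phase portraits and webs}

The \emph{phase portrait} of $A$ is the foliation of $D\times\C^n$ defined by $z^{k+1}\partial_z+A(z)y\cdot\partial_y$. Its only singular point is $0$. Its leaves are the graphs of the solutions and, in the fibre $z=0$, the orbits of the linear flow of $A(0)$. A prime marks the objects attached to a second system $A'$.

\begin{df}
A \emph{topological equivalence} between $A$ and $A'$ is a homeomorphism $H:U\to U'$ between neighbourhoods of $0$, fixing $0$, which maps the leaves of the first phase portrait in $U$ onto the leaves of the second in $U'$.

The systems are \emph{holomorphically equivalent} if there is such a map of the form $(z,y)\mapsto(\chi(z),G(z)y)$, with $\chi$ a germ of biholomorphism and $G\in GL_n(\C\{z\})$.
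\end{df}

The \emph{conjugate system} is given by $\overline A(z):=\overline{A(\bar z)}$. Complex conjugation is a topological equivalence between $A$ and $\overline A$ which reverses the orientation of the leaves.

The following lemma is known (see \cite{DJ}, \cite{Na}). We include its short proof.

\begin{lem}\label{web}
Let $u_0,\dots,u_n$ be holomorphic germs vanishing at $0\in\C^n$, any $n$ of which are local coordinates. Let $u'_0,\dots,u'_n$ be another such family. Let $f$ be a germ of homeomorphism of $(\C^n,0)$ such that $u'_m\circ f=g_m\circ u_m$ for some continuous germs $g_m$. Then $f$ is a real analytic diffeomorphism.
\end{lem}

\begin{proof}
In the coordinates $(u_1,\dots,u_n)$ and $(u'_1,\dots,u'_n)$ we have $f=g_1\times\dots\times g_n$. Write $u_0=\Phi(u_1,\dots,u_n)$. No partial derivative of $\Phi$ vanishes at $0$. After composing each $u_m$ with a biholomorphism, $\Phi$ restricts to the identity on each axis. Do the same for $\Phi'$. Restricting the relation $g_0\circ\Phi=\Phi'\circ f$ to the axes shows that all the $g_m$ are equal to one injective germ $g$.

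Set $x*y:=\Phi(x,y,0,\dots,0)=x+y+\cdots$, so that $g(x*y)=g(x)*'g(y)$. By Koenigs' linearization theorem, after one more change of coordinate on each side, $x*x=2x$ and $x*'x=2x$. Then $g(2x)=2g(x)$, and hence
$$ g\big(2^N(2^{-N}x*2^{-N}y)\big)=2^N\big(2^{-N}g(x)*'2^{-N}g(y)\big)\ . $$
Letting $N\to\infty$ gives $g(x+y)=g(x)+g(y)$. So $g$ is $\R$-linear and invertible.
\end{proof}

\section{Leaves near the polar fibre}

In the first part of this section we describe the leaves which pass near an axis of the fibre $z=0$. In the second part we deduce that topological equivalences preserve tempered solutions. In the third part we study the leaves which pass near a coordinate plane. Only (G1) is assumed here.

\subsection{Leaves near an axis}

Consider the covering map
$$ p:\tD\times V\longrightarrow(D\setminus\{0\})\times\C^n\ ,\qquad p(z,c):=(z,c(z))\ . $$
Its group is generated by $\tau(z,c):=(e^{2\pi\ii}z,T^{-1}c)$, and the leaves lift to the sets $\tD\times\{c\}$. Let $Y_j$ be the $j$-th coordinate axis of the fibre $z=0$.

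\begin{lem}\label{spiral}
Let $K\subset Y_j\setminus\{0\}$ be compact.
\begin{enumerate}
\item There are a neighbourhood $\mathcal N$ of $K$ and a constant $M$ such that, for every $c$, the functions $\arg z$ and $\re\psi_j(z)$ have oscillation at most $M$ on every path of $\tD$ along which $p(z,c)\in\mathcal N$.
\item Let $P$ be a compact connected space. Let $c:P\to V$ and $z:P\times[0,\infty[\,\to\tD$ be continuous. Suppose that $p(z,c)$ tends to $K$ at infinity, uniformly on $P$. Then $\arg z$ tends to a single critical direction $\theta$ of index $j$, and $c(P)\subset W_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cover $[0,2\pi+2\pi/k]$ by finitely many admissible intervals $I$. If $\mathcal N$ is small, \eqref{coord} shows that $\log|w_{j,I}(z,c)|$ is bounded, independently of $c$, when $\arg z\in I$ and $p(z,c)\in\mathcal N$.

Take a path on which $\arg z$ has oscillation at most $2\pi/k$. After applying a power of $\tau$, which changes $\psi_j$ by a constant, the path lies over $[0,2\pi+2\pi/k]$. The values of $\re\psi_j$ on it form a connected set, covered by a fixed number of intervals of fixed length. So the oscillation of $\re\psi_j$ is bounded by a constant.

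If the oscillation of $\arg z$ were exactly $2\pi/k$, the path would meet a ray where $a_j=|\alpha_j|$ and one where $a_j=-|\alpha_j|$. This contradicts the previous bound once $|z|$ is small enough on $\mathcal N$. So the oscillation of $\arg z$ never reaches $2\pi/k$.

(ii) By (i), $\arg z$ and $\re\psi_j(z)$ are bounded. As $z\to0$ uniformly, $a_j(\arg z)\to0$ uniformly. By connectedness $\arg z$ tends to one zero $\theta$ of $a_j$. Since $c(z)$ is bounded, \eqref{coord} gives $\ell_l(c)=0$ whenever $a_l(\theta)>0$.
\end{proof}

Fix $z_0\in\tD$ and $r>0$. Set $C_j:=\{|y_j|=r\}\subset Y_j$ and
$$ \Omega:=\big\{(z,c);\ z\text{ is joined to }z_0\text{ by a path of }\tD\text{ on which }|c(\cdot)|<3r\big\}\ . $$
The set $\Omega$ is open, contains $\tD\times\{0\}$ and is star-shaped in $c$. Hence it is contractible.

Let $I$ be a growth interval of index $j$. Take $R$ large and set $\Sigma:=\{\arg z\in I^+,\ |\alpha_jt|\ge R\}$. On $\Sigma$ we have $\|F_I\|\le2$, and $\alpha_jt$ is a coordinate. For $b\in\R$, let $S_b\subset\Sigma$ be the maximal half-line on which $\im(\alpha_jt)=b$ and $\re(\alpha_jt)\to+\infty$. Along $S_b$, the function $\re\psi_j$ increases to $+\infty$ with positive derivative. The origin of $S_b$ is on $\partial\Sigma$, where $\re\psi_j$ is bounded above, because $a_j<0$ at the ends of $I^+$. Therefore, for small $c$ with $\ell_{j,I}(c)\neq0$, there is a unique point
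$$ z_I(c,b)\in S_b\qquad\text{such that}\qquad |w_{j,I}(z_I(c,b),c)|=r\ . $$
It depends continuously on $(c,b)$, and it tends to $0$ with $c$, uniformly in $b$. As $b\to\pm\infty$ it tends to $0$, its argument tends to the two ends of $I$, and $\im\psi_j\to\pm\infty$.

\begin{lem}\label{side}
Let $c$ be small, with $\ell_{j,I}(c)\ne0$.
\begin{enumerate}
\item If $c\in\C e_{j,I}$, then $(z_I(c,b),c)\in\Omega$ for all $b$. The image of this point under $p$ tends to $C_j$ as $b\to\pm\infty$, and also as $c\to0$, uniformly in $b$.
\item Let $\theta$ be an end of $I$, let $c\in W_\theta$, and let $b$ tend to the infinity corresponding to $\theta$. Then $(z_I(c,b),c)$ eventually lies in $\Omega$ and its image under $p$ tends to $C_j$, locally uniformly in $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Go from $z_0$ to $\partial\Sigma$ along a fixed path, then along $\partial\Sigma$ to the origin of $S_b$, and then along $S_b$ to $z_I(c,b)$. On a fixed compact set the solution $c$ is small. On the rest of the path, $|w_j|\le r$. In case (i) the other $w_l$ vanish. In case (ii), for large $|b|$, the rest of the path stays in a fixed closed sector on which $a_l<0$ for all the other indices $l$ occurring in $W_\theta$. These $w_l$ are then at most $r$ in modulus and tend to $0$ with $z$. We conclude by \eqref{coord}.
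\end{proof}

\subsection{Topological invariance of tempered solutions}

From now on $H:U\to U'$ is a topological equivalence between two systems satisfying (G1). They have the same size $n$, but their Poincar\'e ranks $k,k'$ may differ. We may assume that $U$ is connected and that $U'$ is relatively compact in $D'\times\C^n$. We shrink $D$ and $r$ so that $\overline D\times\{|y|\le3r\}\subset U$.

Since $U\setminus\{0\}$ is connected, $H$ preserves the orientation of all leaves or reverses it on all. Replacing $A'$ by its conjugate if needed, \emph{we assume that $H$ preserves it}.

\begin{lem}\label{axes}
The map $H$ sends the $z$-axis to the $z'$-axis. After a permutation of the coordinates $y'_j$, it sends each $Y_j$ to $Y'_j$.
\end{lem}

\begin{proof}
The only irreducible invariant curves through $0$ are the $n+1$ coordinate axes. Indeed, one which is not contained in $z=0$ is the graph of a convergent Puiseux series. The leading coefficient of this series is killed by $A(0)$, so the series is zero. One which is contained in $z=0$ and has two nonzero coordinates would make some $\alpha_i/\alpha_j$ rational.

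The image of a punctured axis is a complex curve, closed in a punctured neighbourhood of $0$. By the Remmert--Stein theorem, $H$ permutes the $n+1$ axes.

Suppose that $Y_j$ is sent to the $z'$-axis. For small $c\in\C e_{j,I}\setminus\{0\}$, the curve $b\mapsto p(z_I(c,b),c)$ stays near $C_j$ and tends to it at both ends, while $\arg y_j$ runs from $-\infty$ to $+\infty$. Its image lies on the graph of a solution $c'\ne0$. On the image, $z'$ stays in a compact annulus, $\arg z'$ tends to opposite infinities at the two ends, and $c'(z')\to0$. Thus $T'^mc'\to0$ both as $m\to+\infty$ and as $m\to-\infty$. This is impossible for a linear map.
\end{proof}

We make this permutation. The function $y'_j\circ H$ has degree $1$ on $C_j$, so
\begin{equation}\label{Lambda}
y'_j\circ H=y_j\,e^{\Lambda_j}
\end{equation}
for a continuous function $\Lambda_j$ on $C_j$. We also shrink $r$ so that $H(z_0,y)\notin\{z'=0\}$ for $|y|\le3r$.

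\begin{lem}\label{lift}
The map $H\circ p$ lifts to an open embedding
$$ \widetilde H:\Omega\longrightarrow\tD'\times V'\ ,\qquad (z,c)\longmapsto\big(Z(z,c),h(c)\big)\ , $$
such that $\widetilde H\tau^m=\tau'^m\widetilde H$ wherever both sides are defined. The map $h$ is a germ of homeomorphism $(V,0)\to(V',0)$, and $hT=T'h$. The germ attached in the same way to $H^{-1}$ is $h^{-1}$, up to a power of $T$.
\end{lem}

\begin{proof}
A point $(z,c)\in\Omega$ is joined to $(z_0,c)$ by a path of $\Omega$ on which $c$ is constant. Since $\{z'=0\}$ is invariant, $H\circ p$ avoids it on $\Omega$. As $\Omega$ is contractible, a lift exists. It is a local homeomorphism, and its second component is constant on those paths.

The set $\Omega\cap\tau^{-m}\Omega$ is star-shaped in $c$ and contains $\tD\times\{0\}$, so it is connected. The relation $\widetilde H\tau^m=\tau'^m\widetilde H$ holds on $\tD\times\{0\}$, because $H$ is an orientation preserving embedding of the $z$-axis into the $z'$-axis. So it holds on the whole of this set. Together with the injectivity of $H$, it gives the injectivity of $\widetilde H$. Finally, near $(Z(z_0,0),0)$ the inverse of $\widetilde H$ is a lift of $H^{-1}$ and preserves the leaves too. This gives the statements on $h$.
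\end{proof}

\begin{prop}\label{tempered}
To each growth interval $I=[\theta_-,\theta_+]$ of $A$, of index $j$, corresponds a growth interval $I'=[\theta'_-,\theta'_+]$ of $A'$, of index $j$, such that $(I+2\pi)'=I'+2\pi$ and the following hold.
\begin{enumerate}
\item Near $0$, $h(W_{\theta_\pm})\subset W'_{\theta'_\pm}$ and $h(\C e_{j,I})\subset\C e'_{j,I'}$.
\item For small $c\in W_{\theta_\pm}$ with $\ell_{j,I}(c)\ne0$, the argument of $Z(z_I(c,b),c)$ tends to $\theta'_\pm$ when $b$ tends to the infinity corresponding to $\theta_\pm$.
\item For small $c\in\C e_{j,I}\setminus\{0\}$, this argument is interior to $I'^+$ for all $b$.
\end{enumerate}
\end{prop}

\begin{proof}
The set of small $c\in W_{\theta_\pm}$ with $\ell_{j,I}(c)\ne0$ is connected, and it is dense in $W_{\theta_\pm}$ near $0$. By Lemma \ref{side} (ii), we can apply Lemma \ref{spiral} (ii) to $A'$, with $K=H(C_j)$, over each compact connected subset of it. This gives critical directions $\theta'_\pm$ of index $j$ satisfying (ii) and the first inclusion of (i).

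Now let $c\to0$ in $\C e_{j,I}$ and consider the curve $b\mapsto Z:=Z(z_I(c,b),c)$. By Lemma \ref{side} (i), $Z\to0$ uniformly in $b$. By Lemma \ref{spiral} (i), $\arg Z$ stays within a bounded distance of $\theta'_-$. Moreover $h(c)\to0$, while the $j$-th coordinate of the bounded vector $h(c)(Z)$ stays away from $0$. Using \eqref{coord} on finitely many admissible intervals, we get $\re\psi'_j(Z)\to+\infty$ uniformly. So $\arg Z$ stays arbitrarily close to $\{a'_j\ge0\}$. By connectedness it stays close to the growth interval $I'$ having $\theta'_-$ as an end. This proves (iii), and shows that $\theta'_+$ is also an end of $I'$.

Fix such a small $c$. By \eqref{coord} and \eqref{Lambda}, the quotient $w'_{j,I'}/w_{j,I}$ has a bounded continuous logarithm along the curve. Hence $\psi'_j(Z)-\psi_j(z_I(c,b))$ is bounded, and $\im\psi'_j(Z)\to\pm\infty$ as $b\to\pm\infty$. It follows that $\theta'_-$ is the left end of $I'$ and $\theta'_+$ is the right end.

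The second inclusion of (i) follows from the first. Indeed $W_{\theta_-}\cap W_{\theta_+}=\C e_{j,I}$, since $a_l(\theta_+)=-a_l(\theta_-)\ne0$ for $l\ne j$. The compatibility with translation by $2\pi$ follows from Lemma \ref{lift}.
\end{proof}

Each critical direction $\theta$ is an end of exactly one growth interval, so $\theta'$ is well defined.

\begin{lem}\label{order}
Let $\theta_1<\theta_2$ be critical directions with $W_{\theta_1}=W_{\theta_2}=V$. Then $\theta'_1\le\theta'_2$.
\end{lem}

\begin{proof}
Suppose that $\theta'_1>\theta'_2$. Let $\theta_3:=\theta_1+2\pi m$ with $m$ large, so that $\theta_1<\theta_2<\theta_3$ and $\theta'_2<\theta'_1<\theta'_3$. Take a small $c$ outside three hyperplanes. Lemma \ref{side} (ii) gives three disjoint smooth rays in the connected open set $\Omega_c:=\{z;\ (z,c)\in\Omega\}$, tending to $0$ in the directions $\theta_1,\theta_2,\theta_3$. Inside $\Omega_c$, prolong tails of them to three rays which have only their origin in common.

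For three such proper rays in the plane $\tD$, the cyclic order at infinity is the cyclic order at the common origin. The map $Z(\cdot,c)$ is an orientation preserving embedding of $\Omega_c$, so it preserves the latter. But the image rays tend to $0$ in the directions $\theta'_1,\theta'_2,\theta'_3$, whose cyclic order is the opposite one.
\end{proof}

\subsection{Leaves near a coordinate plane}\label{corners}

A \emph{corner} is a pair $(I,i)$, where $I$ is a growth interval of index $j$ and $i\ne j$. There is a unique $\theta\in I$ with $a_i(\theta)=a_j(\theta)$, and this common value is positive. By (G1) no other $a_l$ takes the same value at $\theta$. Set
$$ V_*:=\mathrm{span}\{e_{l,I};\ a_l(\theta)\le a_j(\theta)\}\ . $$
The corner is \emph{dominant} if $V_*=V$. Dominant corners exist: take an edge $[\alpha_i,\alpha_j]$, not containing $0$, of the convex hull of $\{0,\alpha_1,\dots,\alpha_n\}$.

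Let $\Gamma\subset V_*\setminus\{0\}$ be a cone with compact base on which $\ell_i\ell_j$ does not vanish. For small $c\in\Gamma$ there is a unique point $z(c)$, in a small sector around $\theta$, such that
$$ |w_i(z(c),c)|=|w_j(z(c),c)|=r\ . $$
Indeed, the differential of $t\mapsto(\re\psi_i,\re\psi_j)$ tends to an invertible real linear map, and both prescribed values are $-\log|c|+O(1)$. The point $z(c)$ is continuous in $c$. As $c\to0$, it tends to $0$ in the direction $\theta$. The numbers $w_i(z(c),c)$ and $w_j(z(c),c)$ are the coordinates of a point $q(c)$ of the torus
$$ \mathbb T:=\{|y_i|=|y_j|=r\}\subset Y_i\oplus Y_j\ . $$

Let $J$ be the growth interval of index $i$ containing $\theta$. By \eqref{transition}, the corner $(J,j)$ gives the same space $V_*$, the same forms $\ell_i,\ell_j$ on $V_*$, and so the same point $z(c)$.

\begin{prop}\label{corner}
For $l=i,j$ there is a continuous function $\Lambda_l$ on $\mathbb T$ such that $y'_l\circ H=y_le^{\Lambda_l}$. For small $c\in\Gamma$, we have $(z(c),c)\in\Omega$, and $Z(c):=Z(z(c),c)$ has its argument in $I'^+$. As $c\to0$ in $\Gamma$, $Z(c)\to0$ and
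\begin{equation}\label{match}
w'_{l,I'}\big(Z(c),h(c)\big)=w_{l,I}\big(z(c),c\big)\,\exp\big(\Lambda_l(q(c))+o(1)\big)\qquad(l=i,j)\ .
\end{equation}
\end{prop}

\begin{proof}
Choose $B$ such that $|\ell_l|\le B|\ell_j|$ on $\Gamma$ for all $l$. For $0<s\le r$, consider the solid torus $\Theta_s:=\{|y_j|=r,\ |y_i|\le s\}\subset Y_i\oplus Y_j$. For $\eta>0$, let $E_{s,\eta}$ be the set of $(z,c)\in\tD\times V_*$ such that
\begin{gather*}
|z|<\eta\ ,\quad|\arg z-\theta|<\eta\ ,\quad|w_j|=r\ ,\quad|w_i|\le s\ ,\\
|\ell_l(c)|\le B|\ell_j(c)|\quad(l\ne i,j)\ .
\end{gather*}
Along the rays near $\theta$, the functions $\re\psi_i$ and $\re\psi_j$ increase to $+\infty$, and $\re(\psi_l-\psi_j)\to-\infty$ for the other indices $l$ occurring in $V_*$. A radial path then shows that $E_{s,\eta}\subset\Omega$ for small $\eta$. Moreover, as $\eta\to0$, we have $c\to0$ and $p(z,c)\to\Theta_s$ uniformly on $E_{s,\eta}$. Each point of $\Theta_s$ is a limit of such points.

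Suppose that $y'_j\circ H$ has no zero on $\Theta_s$. We claim that $\arg Z\in I'^+$ on $E_{s,\eta}$ for small $\eta$, and that $Z\to0$ uniformly as $\eta\to0$.

To see this, consider first the points of $E_{s,\eta}$ where $\arg Z\in I'^+$. There $h(c)\to0$, while the $j$-th coordinate of $h(c)(Z)$ stays away from $0$. This forces $Z\to0$ and then, by \eqref{coord}, $\re\psi'_j(Z)\to+\infty$. So, for small $\eta$, $\arg Z$ is never an end of $I'^+$. Now keep $z$ fixed and shrink the components $\ell_l(c)$, $l\ne j$, to $0$. This joins any point of $E_{s,\eta}$, inside $E_{s,\eta}$, to a point covered by Proposition \ref{tempered} (iii). The claim follows.

The hypothesis of the claim holds for small $s$, so $H(\Theta_s)\subset\{z'=0,\ y'_j\ne0\}$ for small $s$. The last set is a union of leaves. Every point of $\Theta_r$ is carried into $\Theta_s$, inside $\Theta_r$, by the linear flow at times $\sigma$ with $\re(\alpha_j\sigma)=0$ and $\re(\alpha_i\sigma)<0$. Hence $H(\Theta_r)$ lies in the same set, and the claim applies with $s=r$.

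Since $\Theta_r$ retracts onto $C_j$, the function $\Lambda_j$ of \eqref{Lambda} extends to $\Theta_r\supset\mathbb T$. The corner $(J,j)$ gives $\Lambda_i$. Finally $p(z(c),c)-q(c)\to0$, so \eqref{match} follows from the continuity of $H$ and from \eqref{coord}.
\end{proof}

Let $\omega,\omega'$ be the forms \eqref{omega} attached to $(I,i)$ and $(I',i)$. By \eqref{match}, $\omega'$ is holomorphic at $h(c)$ for small $c\in\Gamma$. We can now eliminate $z$ and $Z$.

\begin{cor}\label{equation}
There is a uniformly continuous map $g:\C\to\C$ satisfying
\begin{equation}\label{periods}
g\Big(u+\frac{2\pi\ii}{\alpha_l}\Big)=g(u)+\frac{2\pi\ii}{\alpha'_l}\qquad(l=i,j)
\end{equation}
and having the following property. Let $\gamma_\nu$ be a sequence of paths tending to $0$ in a cone $\Gamma$ as above. Suppose that the increments of $\log\ell_i$ and $\log\ell_j$ along $\gamma_\nu$, and of $\log\ell'_j$ along $h\circ\gamma_\nu$, are bounded. Then
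$$ \int_{h\circ\gamma_\nu}\omega'=g\Big(u_\nu+\int_{\gamma_\nu}\omega\Big)-g(u_\nu)+o(1)\ , $$
where $u_\nu$ is bounded and depends only on the origin of $\gamma_\nu$.
\end{cor}

\begin{proof}
As $\alpha_i/\alpha_j\notin\R$, the function $u:=\alpha_j^{-1}\log y_j-\alpha_i^{-1}\log y_i$ identifies the universal covering of $\mathbb T$ with $\C$. Define
$$ g(u):=\frac{\log y_j+\Lambda_j}{\alpha'_j}-\frac{\log y_i+\Lambda_i}{\alpha'_i}\ . $$
This map satisfies \eqref{periods}, so it is uniformly continuous.

Write $\Delta$ for increments along $\gamma_\nu$, and $t,t'$ for $t(z(c)),t'(Z(c))$. By \eqref{incr}, for $l=i,j$,
\begin{align*}
\Delta\log w_l&=\Delta\log\ell_l+(\alpha_l+o(1))\Delta t\ ,\\
\Delta\log w'_l&=\Delta\log(\ell'_l\circ h)+(\alpha'_l+o(1))\Delta t'\ .
\end{align*}
Since $|w_l|=r$, the real parts of the first line show that $\Delta t$ is bounded. So $\Delta\log w_j$ is bounded, and so is $\Delta\log w'_j$ by \eqref{match}. The second line then shows that $\Delta t'$ is bounded. Lift $q\circ\gamma_\nu$ to $\C$, with origin $u_\nu$ in a fixed fundamental domain. We obtain $\Delta u=\int_{\gamma_\nu}\omega+o(1)$ and, by \eqref{match}, $\Delta g(u)=\int_{h\circ\gamma_\nu}\omega'+o(1)$.
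\end{proof}

\section{Topological equivalence and analytic invariants}

In this section $A$ and $A'$ are generic, and $H$ and $h$ are as in Section 2. In the first part we prove that $h$ is differentiable at $0$. In the second part we compare the formal invariants of the two systems. In the third part we show that the differential of $h$ defines a gauge transformation.

\subsection{Differentiability on the space of solutions}

The main result of this subsection is Theorem \ref{differential} below.

Fix a dominant corner $(I,i)$ of $A$, with $I$ of index $j$. Let $\omega_m,\omega'_m$ be attached to $(I,i)$ and $(I',i)$. Since $hT^m=T'^mh$ near $0$, Corollary \ref{equation} applies to $\omega_m$ and $\omega'_m$ for each fixed $m$, with the same map $g$. We give $V\setminus\{0\}$ and $V'\setminus\{0\}$ the complete metric $|dc|/|c|$, and denote the distance by $d$.

\begin{lem}\label{equicontinuity}
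If $c_\nu\to0$ and $d(c_\nu,\tilde c_\nu)\to0$, then $d(h(c_\nu),h(\tilde c_\nu))\to0$. The same holds for $h^{-1}$.
\end{lem}

\begin{proof}
Suppose not. After extraction, $d(h(c_\nu),h(\tilde c_\nu))\ge\eta>0$, $c_\nu/|c_\nu|\to x$ and $h(c_\nu)/|h(c_\nu)|\to x'$. By Lemma \ref{position}, choose $n$ integers $m$ such that the $\omega_m$ are holomorphic at $x$ and the $\omega'_m$ are holomorphic and independent at $x'$. Decreasing $\eta$, we may assume that primitives of these $\omega'_m$ define an injective holomorphic map on the ball of centre $x'$ and radius $2\eta$.

Let $\gamma_\nu$ be the segment from $c_\nu$ to $\tilde c_\nu$, stopped at the first point whose image is at distance $\eta$ from $h(c_\nu)$. The paths $T^m\gamma_\nu$ satisfy the hypotheses of Corollary \ref{equation}, and $\int_{\gamma_\nu}\omega_m\to0$. Hence $\int_{h\circ\gamma_\nu}\omega'_m\to0$. Divide the end of $h\circ\gamma_\nu$ by $|h(c_\nu)|$ and pass to a limit. We obtain a point at distance $\eta$ from $x'$ where the primitives have the same values as at $x'$, a contradiction.

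For $h^{-1}$, exchange the roles of the two systems.
\end{proof}

Fix $x_0\in V\setminus\{0\}$. For a sequence of positive numbers $\ep_\nu\to0$, consider the maps
$$ x\longmapsto h(\ep_\nu x)/|h(\ep_\nu x_0)|\ . $$
By Lemma \ref{equicontinuity} and Ascoli's theorem, these maps and their inverses converge locally uniformly along a subsequence. The limit is a homeomorphism $\hat h:V\setminus\{0\}\to V'\setminus\{0\}$ such that $\hat hT=T'\hat h$. We call it a \emph{tangent map}.

\begin{prop}\label{linear}
Every tangent map is $\C$-linear and sends $\ker\ell_j$ onto $\ker\ell'_j$.
\end{prop}

\begin{proof}
Let $O_m$ be the set of $x$ such that $\omega_m$ is holomorphic at $x$ and $\omega'_m$ is holomorphic at $\hat h(x)$. Pass to the limit in Corollary \ref{equation}. For each $x\in O_m$ we get $u\in\C$ such that, for every path $\gamma$ of $O_m$ starting at $x$,
\begin{equation}\label{limit}
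\int_{\hat h\circ\gamma}\omega'_m=g\Big(u+\int_\gamma\omega_m\Big)-g(u)\ .
\end{equation}

\underline{Step 1}: $\hat h$ is a real analytic diffeomorphism. Given $x\neq0$, choose $n+1$ integers as in Lemma \ref{position} for $x$ and $\hat h(x)$. By \eqref{limit}, Lemma \ref{web} applies to local primitives of the corresponding forms.

\underline{Step 2}: $g$ is complex affine. We use \eqref{limit} with $m=0$. Let $x_1\in\ker\ell_j$ with $\ell_i(x_1)\ne0$. Along a small loop of $O_0$ around $\ker\ell_j$ near $x_1$, the integral of $\omega$ is $2\pi\ii/\alpha_j$. By \eqref{periods}, the integral of $\omega'$ along the image loop is $2\pi\ii/\alpha'_j$. So $\omega'$ cannot be holomorphic at $\hat h(x_1)$.

Thus $\hat h$ maps $\ker\ell_j$ into $\ker\ell'_i\cup\ker\ell'_j$. By Step 1, we can choose $x_1$ so that $\hat h(x_1)$ lies on only one of these hyperplanes, say $\ker\ell'_l$. Near $x_1$, $\hat h$ then maps $\ker\ell_j$ onto $\ker\ell'_l$. The same loop gives $\alpha'_l=\pm\alpha'_j$, and so $l=j$.

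Take $v$ with $\ell_j(v)=1$ and consider the points $x_1+\xi v$, for small $\xi\ne0$. They lie in $O_0$, and
$$ \ell'_j\big(\hat h(x_1+\xi v)\big)=Q(\xi)+o(|\xi|) $$
for an invertible $\R$-linear map $Q$ of $\C$. Fix $s\in\R$. Along the radial segment from $\xi$ to $e^s\xi$, the integrals of $\omega$ and $\hat h^*\omega'$ tend to $s/\alpha_j$ and $s/\alpha'_j$ as $\xi\to0$. Apply \eqref{limit} to paths in this punctured disc with a fixed origin. We get a constant $u_0$ such that
$$ g\Big(u_0+\frac{\log\xi+s}{\alpha_j}\Big)-g\Big(u_0+\frac{\log\xi}{\alpha_j}\Big)\longrightarrow\frac s{\alpha'_j}\qquad(\xi\to0)\ . $$
By \eqref{periods}, the function $u\mapsto g(u+s/\alpha_j)-g(u)$ is periodic with respect to a lattice. Each class modulo this lattice contains points $u_0+\alpha_j^{-1}\log\xi$ with $\xi$ arbitrarily small. So the function is constant, equal to $s/\alpha'_j$.

The same argument applies to $\ker\ell_i$. Therefore $g(u+s/\alpha_l)=g(u)+s/\alpha'_l$ for $s\in\R$ and $l=i,j$, and $g$ is real affine. By \eqref{periods}, its linear part also sends $\ii/\alpha_j$ to $\ii/\alpha'_j$. Hence this linear part is the multiplication by $\beta:=\alpha_j/\alpha'_j=\alpha_i/\alpha'_i$.

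\underline{Step 3}: conclusion. Now \eqref{limit} reads $\hat h^*\omega'_m=\beta\omega_m$ on $O_m$. By Lemma \ref{position}, $\hat h$ is holomorphic. We have
$$ \omega'_m(x')\cdot x'=\frac1{\alpha'_j}-\frac1{\alpha'_i}=\beta\,\omega_m(x)\cdot x\ . $$
So the vector $d\hat h(x)\cdot x-\hat h(x)$ is killed by $\omega'_m(\hat h(x))$ for all large $m$, and it is zero by Lemma \ref{position}. Thus $\hat h$ is homogeneous of degree $1$. It extends across $0$ by Hartogs' theorem, so it is linear.
\end{proof}

\begin{thm}\label{differential}
There is a $\C$-linear isomorphism $L:V\to V'$ such that $h(c)=Lc+o(|c|)$. It satisfies $LT=T'L$ and $L(W_\theta)\subset W'_{\theta'}$ for every critical direction $\theta$. For every growth interval $J$, of index $l$, we have $Le_{l,J}\in\C e'_{l,J'}$.
\end{thm}

\begin{proof}
Two tangent maps differ by an automorphism of $V$ which commutes with $T$ and preserves $\ker\ell_j$. Such an automorphism is diagonal in the basis $(f_a)$, and it is scalar since all the $\ell_j(f_a)$ are nonzero. So all tangent maps are multiples of one of them, $L_0$.

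Let $f$ be an eigenvector of $T$ whose eigenvalue $\mu$ satisfies $|\mu|\ne1$. Let $f^*$ be the linear form on $V'$ with $f^*T'=\mu f^*$ and $f^*(L_0f)=1$. For small $\xi\in\C\setminus\{0\}$, set
$$ \kappa(\xi):=f^*\big(h(\xi f)\big)/\xi\ . $$
Every sequence $\ep_\nu\to0$ has a subsequence defining a tangent map. It follows that $\kappa(\ep)\neq0$ for small $\ep>0$, and that
$$ \frac{h(\ep x)}{\ep\,\kappa(\ep)}\longrightarrow L_0x\qquad(\ep\to0) $$
locally uniformly on $V\setminus\{0\}$. In particular $\kappa(\ep\xi)/\kappa(\ep)\to1$ locally uniformly in $\xi\ne0$.

On the other hand, $hT=T'h$ gives $\kappa(\mu\xi)=\kappa(\xi)$. Let $m$ tend to $+\infty$ or $-\infty$, so that $\mu^m\to0$. For small $\xi_1,\xi_2$ we get $\kappa(\xi_1)/\kappa(\xi_2)=\kappa(\mu^m\xi_1)/\kappa(\mu^m\xi_2)\to1$. So $\kappa$ is a nonzero constant, and $L:=\kappa L_0$ is the differential of $h$. The other assertions follow from Lemma \ref{lift} and Proposition \ref{tempered} (i).
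\end{proof}

\subsection{Determinant polynomials}

\begin{prop}\label{formal}
We have $k=k'$. After a holomorphic change of the variable $z'$, with a suitable lift to $\tD'$, the following hold:
\begin{enumerate}
\item $\phi'_l=\phi_l$ for all $l$, and $\theta'=\theta$ for every critical direction $\theta$;
\item there is $\delta\in\C$ such that $\lambda'_l-\lambda_l=\delta\alpha_l$ for all $l$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue assuming $k\ge k'$ and prove in particular that $k=k'$. Applied to $H^{-1}$, this rules out $k<k'$.

Let $(I,i)$ be any corner, with $j,\theta,J,V_*$ as in Subsection \ref{corners}. The space $V_*$ contains $e_{j,I}$ and $e_{i,J}$. By Theorem \ref{differential}, there is $x\in V_*$ such that
$$ \ell_{i,I}(x)\,\ell_{j,I}(x)\,\ell'_{j,I'}(Lx)\,\ell'_{i,J'}(Lx)\ne0\ . $$
Set $z=z(\ep x)$ and $Z=Z(\ep x)$, and let $\ep\to0$. Use \eqref{match} for the corner $(I,i)$ with $l=j$, and for the corner $(J,j)$ with $l=i$. Since $h(\ep x)/\ep\to Lx$ and everything is continuous in $\ep$, we obtain $\arg Z\in I'^+\cap J'^+$ and
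\begin{equation}\label{bounded}
\psi'_l(Z)-\psi_l(z)=O(1)\qquad(l=i,j)\ .
\end{equation}

\underline{Step 1}: the leading terms. By \eqref{bounded}, $t'(Z)/t(z)$ tends both to $\alpha_i/\alpha'_i$ and to $\alpha_j/\alpha'_j$. Every pair of indices occurs in some corner. So, after a linear change of $z'$, we have $\alpha'_l=\alpha_l$ for all $l$, and $t'(Z)/t(z)\to1$ at every corner.

\underline{Step 2}: the directions. Let $\theta_I$ denote the midpoint of $I$ and set $N(I):=k'\theta_{I'}-k\theta_I$. Since $\alpha'_j=\alpha_j$, we have $N(I)\in2\pi\Z$. At a corner, $k'\arg Z-k\arg z$ tends to an element of $2\pi\Z$. This element is within $3\pi/2$ of $N(I)$ and of $N(J)$, so $N(I)=N(J)$. Any two distinct growth intervals which meet arise from a corner in this way. Hence $N$ is constant on each connected component of the union of the growth intervals.

\emph{Case 1}: this union is $\R$. Then $N$ is constant. Since $N(I+2\pi)=N(I)+2\pi(k'-k)$, we get $k=k'$.

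\emph{Case 2}: this union is not $\R$. The conditions $\re(\alpha_lt)<0$ define a convex cone, so there is one component in each period $2\pi/k$. Write the components as $[\theta_m,\sigma_m]$, with $\theta_m=\theta_0+2\pi m/k$. We have $W_{\theta_m}=W_{\sigma_m}=V$. The directions $\theta_m$ and $\sigma_m$ have different indices, because $n\ge2$. By Lemma \ref{order}, $\theta'_m<\sigma'_m\le\theta'_{m+1}$. The $\theta'_m$ are left ends of growth intervals of a single index, so
$$ \theta'_{m+1}-\theta'_m\ge2\pi/k'\ge2\pi/k\ . $$
As $\theta'_{m+k}=\theta'_m+2\pi$, equality holds throughout. So $k=k'$ and $N$ is constant.

In both cases $I'=I+N/k$ for all $I$. After rotating $z'$ by this angle, which does not change $t'$, we have $I'=I$. Then $\arg Z-\arg z\to0$ at every corner.

\underline{Step 3}: the lower terms. Each of $\phi_1,\phi'_1$ is of the form $\alpha_1\,t\circ\chi$, with $\chi$ a biholomorphism tangent to the identity. After a change of $z'$ tangent to the identity, we may therefore assume that $\phi'_1=\phi_1$.

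If $\psi'_l=\psi_l$ for all $l$, we are done. Otherwise, write $\psi'_l(z)-\psi_l(z)=(d_l+o(1))\,b(z)$, where $(d_l)_l\ne0$ and $b(z)$ is either $z^{-m}$, with $0<m<k$, or $\log z$. At a corner, \eqref{bounded} and \eqref{incr} give
$$ (\alpha_l+o(1))\big(t(Z)-t(z)\big)=-(d_l+o(1))\,b(z)\qquad(l=i,j)\ . $$
So $d_i/\alpha_i=d_j/\alpha_j$ for all $i,j$, that is, $d_l=\delta\alpha_l$ with $\delta\ne0$. As $\phi'_1=\phi_1$, this forces $b(z)=\log z$.
\end{proof}

\subsection{Topological rigidity}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $A$ and $A'$ be generic systems of size $n\ge2$ and of Poincar\'e ranks $k,k'\ge1$. The following conditions are equivalent.
\begin{enumerate}
\item $A$ and $A'$ are topologically equivalent.
\item $A$ is holomorphically equivalent to $A'$ or to $\overline{A'}$.
\end{enumerate}
If the topological equivalence preserves the orientation of the leaves, the first alternative of \emph{(ii)} holds.
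\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii). We make the normalizations of Section 2 and of Proposition \ref{formal}, and identify $z'$ with $z$. Let $L$ be given by Theorem \ref{differential}. Define an invertible matrix $G(z)$ by
$$ G(z)\,c(z)=(Lc)(z)\qquad(c\in V)\ . $$
It transforms $A$ into $A'$. Since $LT=T'L$, it is single-valued and holomorphic on a punctured disc. We must show that it is holomorphic and invertible at $0$.

Let $I$ be admissible, and let $(L_{ij})$ be the matrix of $L$ in the bases $(e_{l,I})$ and $(e'_{l,I})$. Then
\begin{equation}\label{gauge}
G=F'_I\,\big(L_{ij}\,e^{\psi'_i-\psi_j}\big)_{i,j}\,F_I^{-1}\ .
\end{equation}
Hence, along the ray of direction $\theta\in I$,
$$ \ind(\theta):=\lim_{z\to0}\frac{\log\|G(z)\|}{|t|}=\max\{a_i(\theta)-a_j(\theta);\ L_{ij}\ne0\}\ . $$
The function $\ind$ is continuous and $2\pi$-periodic. Suppose that its maximum is positive, attained at $\theta_0$.

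Let $S$ be the open interval of length $\pi/k$ centred at $\theta_0$. Choose an admissible $I$ so close to $\overline S$ that its interior contains $\theta_0$ and all the critical directions of $S$. Take $(i,j)$ with $L_{ij}\ne0$ and $a_i(\theta_0)-a_j(\theta_0)=\ind(\theta_0)$. The sinusoid $a_i-a_j$ has a maximum at $\theta_0$. So it is positive on $S$, and the ends of $S$ are Stokes directions. Therefore $a_j$ has a zero $\theta\in S$, and $a_i(\theta)>0$. Then $e_{j,I}\in W_\theta$ while $Le_{j,I}\notin W'_\theta$. This contradicts Theorem \ref{differential}.

Thus $\ind\le0$. For $i\ne j$, the function $a_i-a_j$ takes a positive value on every admissible interval. So $(L_{ij})$ is diagonal for every $I$, and \eqref{gauge} becomes
$$ G=F'_I\,\diag\big(L_{jj}\,z^{\delta\alpha_j}\big)\,F_I^{-1}\ . $$
In particular $G$ has moderate growth, and so it is meromorphic at $0$. Then $(F'_I)^{-1}GF_I$ has an asymptotic expansion in integer powers of $z$, which gives $\delta\alpha_j\in\Z$ for all $j$. Since $\alpha_1/\alpha_2\notin\R$, we get $\delta=0$. Hence $G$ is holomorphic at $0$, and $G(0)=\diag(L_{jj})$ is invertible.
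\end{proof}

\begin{cor}
Among generic systems, the topological type of the phase portrait determines the germ of meromorphic connection, up to a holomorphic change of variable and complex conjugation. In the same sense it determines the determinant polynomials, the formal exponents and the Stokes filtered local system.
\end{cor}

In particular, $\alpha_1/\alpha_2$ takes finitely many values on a topological class of generic systems. So an isomonodromic deformation of generic systems which moves this ratio is not topologically trivial, although its monodromy and its Stokes matrices are constant.

\begin{rem}\label{flexible}
Condition (G1) alone does not give rigidity. Let $k=1$ and $A=\diag(\alpha_j)$, so that the solutions are $y_j=c_je^{\alpha_jt}$ and the Stokes matrices are trivial. Let $Q$ be an $\R$-linear automorphism of $\C$, close to the identity and not $\C$-linear. Define $\alpha'_j$ by $Q(\ii/\alpha_j)=\ii/\alpha'_j$, and set $\beta_j:=\alpha'_jQ(1/\alpha_j)$. Then $\alpha'_jQ(t)=\beta_j\re(\alpha_jt)+\ii\,\im(\alpha_jt)$. It follows that
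$$ (t,y)\longmapsto\Big(Q(t),\ \big(y_j|y_j|^{\beta_j-1}\big)_j\Big) $$
extends to a topological equivalence between $A$ and $\diag(\alpha'_j)$. Yet $\alpha'_1/\alpha'_2$ is close to $\alpha_1/\alpha_2$ and different from it.
\end{rem}

\end{document}
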